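# A short proof that counting trees detects network correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mao, Wu, Xu and Yu proved that counting signed trees distinguishes correlated from independent Erdős–Rényi graphs in time $n^{2+o(1)}$ when the squared correlation exceeds Otter's constant. We give a short, self-contained proof, for the same statistics and thresholds and a wider range of tree sizes. One fourth-cumulant computation covers both hypotheses, and both the exact statistic and its color-coded version.

## 1. The theorem

### Setting

We observe two graphs on $[n]$ with adjacency matrices $A$ and $B$. Under $\mathcal Q$ they are independent $\mathcal G(n,q)$ graphs, where $0<q<1$. Under $\mathcal P$ there is a hidden uniform permutation $\pi$. Given $\pi$, the pairs $(A_{ij},B_{\pi(i)\pi(j)})$, $i<j$, are independent pairs of Bernoulli$(q)$ variables with correlation $\rho$.

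Fix $1\le K<n$, and let $\mathcal T$ be the set of unlabeled trees with $K$ edges. Put
$$k=K+1,\qquad p=\min\{q,1-q\},\qquad d=\min\{1,np\},\qquad \mu=\rho^{2K}|\mathcal T|.$$
The only outside result we use is Otter's theorem [2]: $|\mathcal T|^{1/K}\to1/\alpha$ as $K\to\infty$, where $\alpha\approx0.338$.

The letters $S,T,S_i$ denote $K$-edge subtrees of the complete graph on $[n]$. The number of copies $S\cong H$ of a tree $H\in\mathcal T$ is
$$N_H=\binom nk\frac{k!}{\operatorname{aut}(H)}\ \ge\ \binom nk\ \ge\ \Big(\frac nk\Big)^k. \tag{1}$$
Standardize the edges by setting
$$X_e=\frac{A_e-q}{\sqrt{q(1-q)}},\qquad Y_e=\frac{B_e-q}{\sqrt{q(1-q)}}.$$
Given weights $w_S$ and $w'_S$, define
$$\xi_S=w_S\prod_{e\in S}X_e,\qquad \eta_S=w'_S\prod_{e\in S}Y_e,$$
$$U_H=\frac1{\sqrt{N_H}}\sum_{S\cong H}\xi_S,\qquad V_H=\frac1{\sqrt{N_H}}\sum_{S\cong H}\eta_S,\qquad F=\rho^K\sum_{H\in\mathcal T}U_HV_H.$$

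We consider two choices of weights.

* **The exact statistic $f$** is $F$ with all weights equal to $1$.
* **The color-coded statistic $\tilde f$** uses $2t$ independent uniform colorings $[n]\to[k]$, independent of the graphs and of $\pi$. Here $r=k!/k^k$ and $t=\lceil1/r\rceil$. Call $S$ *colorful* if its $k$ vertices get distinct colors, which has probability $r$. Let $w_S$ be the number of the first $t$ colorings in which $S$ is colorful, divided by $tr$. Define $w'_S$ likewise from the last $t$ colorings.

By the formula for $N_H$, these are exactly the statistics $f_{\mathcal T}$ and $\tilde f_{\mathcal T}$ of [1].

### What was known

**Theorem A** (Mao, Wu, Xu and Yu [1, Theorems 1 and 2]). *Suppose that $np\ge n^{-o(1)}$, that $\rho^2>\alpha$, and that*
$$\omega(1)\le K\le\frac{\log n}{\max\{16\log\log n,\ 2\log(1/(np))\}}. \tag{2}$$
*Then for every fixed $0<C<1$ and for $F\in\{f,\tilde f\}$,*
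$$\mathcal Q(F\ge C\mu)+\mathcal P(F\le C\mu)\to0.$$
*Moreover, $\tilde f$ can be computed in time $n^{2+o(1)}$.*

Here $\rho$ is fixed, or more generally $\liminf\rho^2>\alpha$.

The difficulty is the variance under $\mathcal P$. The proof in [1] averages over $\pi$ and treats three overlap patterns of two pairs of trees. In the hardest pattern it splits the edges into six classes depending on $\pi$, and bounds the probability that $\pi$ matches certain subgraphs built from symmetric differences. A second variance analysis then compares $\tilde f$ with $f$. This takes Section 3 and Appendices A, B and C.1 of the arXiv version.

Later work extends the method to graph matching [3], to sparse block models [4], and to other families of motifs [5]. The last of these handles any constant correlation when the average degree is polynomially large. Gaussian limits for finitely many fixed signed tree counts are proved by the method of moments in, for example, [6], but Theorem A needs growing trees. I know of no earlier proof of the full Theorem A that is simpler than the original.

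### What is new

We derive the theorem from one inequality.

**Proposition 1.** *For all $n,q,\rho,K$ as in the setting above, and for $F\in\{f,\tilde f\}$, we have $\mathbb E_{\mathcal Q}F=0$ and $\mathbb E_{\mathcal P}F=\mu$. Under both $\mathcal P$ and $\mathcal Q$,*
$$\operatorname{Var}F\le5\mu+\varepsilon,\qquad\text{where}\quad\varepsilon=\frac{(64k)^{2k}}{n\,d^K}.$$

**Theorem 2.** *The conclusions of Theorem A hold whenever $\mu\to\infty$ and*
$$K\le\frac{\log n}{2\log\log n+\log(1/d)}. \tag{3}$$

Theorem 2 contains Theorem A. Indeed, $\rho^2>\alpha$ and $K\to\infty$ give $\mu\to\infty$ by Otter's theorem. Also, with $a=\log\log n>0$ and $b=\log(1/d)$, the denominator in (2) is $\max\{16a,2b\}\ge2a+b$. When $np\ge1$, the upper limit in (3) is eight times that in (2).

The main contribution is the proof, which removes three parts of the original argument.

1. There is no averaging over $\pi$, so no estimates on random permutations or symmetric differences are needed.
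2. Overlap patterns are not estimated separately. A cumulant identity gives the main term exactly, and one count of connected graphs bounds the remainder for all tree shapes at once.
3. There is no separate error analysis for color coding. It changes one second moment from $1$ to at most $2$.

The tools are classical. Cumulants were used to restrict subgraph-count expansions to connected configurations by Janson [7]. The observation that every edge must appear twice comes from Wigner's moment method. Fixing $\pi$ and passing to the union of four trees also appears in the much more delicate analysis of rooted trees in [3]. The algorithm in Section 4 is the color coding of [8], as used in [1], and is included for completeness.

## 2. Proof of Proposition 1

### Step 0. Remove the permutation

Under $\mathcal P$, condition on $\pi$. Replace $B_{ij}$ by $B_{\pi(i)\pi(j)}$, and replace each of the last $t$ colorings $c$ by $c\circ\pi$. This only permutes the terms of each sum $V_H$. The new colorings are still independent, uniform, and independent of the graphs. So we may take $\pi$ to be the identity.

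Under either hypothesis, the pairs $(X_e,Y_e)$ are now independent. Their entries have mean $0$ and variance $1$, and
$$|X_e|,|Y_e|\le p^{-1/2},\qquad \mathbb E X_eY_e=\theta,$$
where $\theta=\rho$ under $\mathcal P$ and $\theta=0$ under $\mathcal Q$.

The families $w$ and $w'$ are independent of each other and of the graphs. All weights have mean $1$ and a common second moment $s\le2$. For $f$ we have $s=1$. For $\tilde f$, the variable $tr\,w_S$ is Binomial$(t,r)$, so $s=1+(1-r)/(tr)\le2$.

### Step 1. The main term

The variables $\xi_S,\eta_S$ are centered. Two distinct trees differ in some edge, so
$$\mathbb E\,\xi_S\xi_T=\mathbb E\,\eta_S\eta_T=s\,\mathbf 1_{S=T},\qquad \mathbb E\,\xi_S\eta_T=\theta^K\mathbf 1_{S=T}. \tag{4}$$
Summing over copies gives
$$\mathbb E\,U_HU_I=\mathbb E\,V_HV_I=s\,\mathbf 1_{H=I},\qquad \mathbb E\,U_HV_I=\theta^K\mathbf 1_{H=I}. \tag{5}$$
Hence $\mathbb EF=\rho^K\theta^K|\mathcal T|$, which gives both means.

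The fourth cumulant of centered random variables is the multilinear form
$$\begin{aligned}\kappa(Z_1,Z_2,Z_3,Z_4)={}&\mathbb E[Z_1Z_2Z_3Z_4]-\mathbb E[Z_1Z_2]\,\mathbb E[Z_3Z_4]\\&-\mathbb E[Z_1Z_3]\,\mathbb E[Z_2Z_4]-\mathbb E[Z_1Z_4]\,\mathbb E[Z_2Z_3].\end{aligned} \tag{6}$$
By this definition and (5),
$$\operatorname{Cov}(U_HV_H,\,U_IV_I)=(s^2+\theta^{2K})\,\mathbf 1_{H=I}+\kappa(U_H,V_H,U_I,V_I).$$
Summing over $H$ and $I$ gives the identity
$$\operatorname{Var}F=(s^2+\theta^{2K})\,\mu+\rho^{2K}R,\qquad R=\sum_{H,I\in\mathcal T}\kappa(U_H,V_H,U_I,V_I).$$

The first term is at most $5\mu$, so it remains to show that $|R|\le\varepsilon$. Expand $R$ by multilinearity. Each quadruple of trees occurs at most once, with coefficient $1/(N_HN_I)$. By (1),
$$|R|\le\Big(\frac kn\Big)^{2k}\sum_{S_1,S_2,S_3,S_4}\big|\kappa(\xi_{S_1},\eta_{S_2},\xi_{S_3},\eta_{S_4})\big|. \tag{7}$$

### Step 2. One quadruple

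Fix a term $\kappa$ of (7), and let $G=S_1\cup S_2\cup S_3\cup S_4$ have $m$ edges.

**Claim.** *If $\kappa\ne0$, then $G$ is connected, $K\le m\le2K$, and $|\kappa|\le10\,p^{m-2K}$.*

Suppose that $G$ is disconnected. Since trees are connected, the four trees split into two nonempty groups with no common vertex. The two groups of variables depend on different edges and on the colors of different vertices, so they are independent. If one group is a single variable, all four terms of (6) vanish. Otherwise the first term cancels the pairing that matches the two groups, and the other two pairings vanish. Thus $\kappa=0$.

Next let $j_e$ be the number of indices $i$ with $e\in S_i$. If some $j_e=1$, then in each term of (6) exactly one factor depends on $e$. That factor is centered and independent of the others, so again $\kappa=0$. We may therefore assume $j_e\ge2$ for all $e\in G$. Since $\sum_ej_e=4K$ and $G\supseteq S_1$, we get $K\le m\le2K$.

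Finally, the first term of (6) factors over the edges and the two families of weights. An edge $e$ contributes the mean of a product of $j_e$ variables, each equal to $X_e$ or $Y_e$. Bound all but two of them by $p^{-1/2}$, and apply Cauchy–Schwarz to the remaining two. This bounds the contribution by $p^{1-j_e/2}$ in absolute value. The weights contribute
$$\mathbb E[w_{S_1}w_{S_3}]\ \mathbb E[w'_{S_2}w'_{S_4}]\le s^2\le4.$$
So the first term has absolute value at most $4\prod_{e\in G}p^{1-j_e/2}=4p^{m-2K}$. By (4), the other three terms have absolute values at most $1$, $4$ and $1$. Since $p^{m-2K}\ge1$, the claim follows.

### Step 3. Count the quadruples

The complete graph on $[n]$ has at most $n(4n)^m$ connected subgraphs with $m$ edges. To see this standard bound, explore such a subgraph from any starting vertex, processing vertices in order of discovery. At each vertex, write down the other endpoint of every incident edge not yet recorded. Write a comma when moving to the next vertex.

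The resulting word has $m$ vertex names. It has at most $m$ commas, because there are at most $m+1$ vertices. Append commas until there are exactly $m$. The starting vertex and the word determine the subgraph, so there are at most $n\binom{2m}{m}n^m\le n(4n)^m$ subgraphs.

A graph with $m$ edges has $16^m$ quadruples of edge subsets. Therefore (7) and the claim give
$$\begin{aligned}|R|&\le\Big(\frac kn\Big)^{2K+2}\sum_{m=K}^{2K}n(4n)^m\cdot16^m\cdot10\,p^{m-2K}\\
&=\frac{10\,k^{2k}}{n}\sum_{m=K}^{2K}\frac{64^m}{(np)^{2K-m}}\ \le\ \frac{(64k)^{2k}}{n\,d^K}.\end{aligned}$$
The last step uses $(np)^{2K-m}\ge d^K$ and $10\sum_{m=K}^{2K}64^m\le64^{2K+2}$. This proves Proposition 1. $\qquad\blacksquare$

## 3. Proof of Theorem 2: the error probability

Condition (3) says that $nd^K\ge(\log n)^{2K}$. It also gives $K\le\log n/(2\log\log n)$. Using $k\le2^K$ and $k\le2K$, we get
$$\varepsilon\le(64k)^2\Big(\frac{64k}{\log n}\Big)^{2K}\le64^2\Big(\frac{256K}{\log n}\Big)^{2K}\le64^2\Big(\frac{128}{\log\log n}\Big)^{2K}\to0.$$
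Since $\mu\to\infty$, Proposition 1 and Chebyshev's inequality give, for both $F=f$ and $F=\tilde f$,
$$\mathcal Q(F\ge C\mu)+\mathcal P(F\le C\mu)\le\Big(\frac1{C^2}+\frac1{(1-C)^2}\Big)\frac{5\mu+\varepsilon}{\mu^2}\to0.$$

## 4. Proof of Theorem 2: the running time

As in [1], we count arithmetic operations. Fix a coloring $c:[n]\to[k]$ and a symmetric matrix $M$ with zero diagonal. For a rooted tree $J$, a vertex $x\in[n]$ and a color set $D\subseteq[k]$, let
$$g(J,x,D)=\sum_\phi\ \prod_{uv\in E(J)}M_{\phi(u)\phi(v)}.$$
The sum is over maps $\phi:V(J)\to[n]$ that send the root to $x$ and for which $c\circ\phi$ is a bijection onto $D$. Such maps are injective. So for $H\in\mathcal T$ with any root,
$$\sum_xg(H,x,[k])=\operatorname{aut}(H)\sum_{\substack{S\cong H\\ S\text{ colorful}}}\ \prod_{e\in S}M_e. \tag{8}$$

If $J$ is a single vertex, then $g(J,x,D)=\mathbf 1_{D=\{c(x)\}}$. Otherwise delete an edge at the root. This leaves a tree $J'$ with the same root and a tree $J''$ rooted at the other end of the edge, and
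$$g(J,x,D)=\sum_{D'\subseteq D}\ \sum_{y\in[n]}g(J',x,D')\,M_{xy}\,g(J'',y,D\setminus D').$$
Decomposing $H$ takes $K$ deletions. Each costs $O(3^kn^2)$ operations in total over all $x$ and $D$. So (8) can be computed in time $n^2e^{O(K)}$.

To list $\mathcal T$, first list the at most $4^K$ rooted plane trees with $K$ edges, as balanced strings of parentheses. If $M$ is the adjacency matrix of a tree $H'$ on $[k]$ and $c$ is the identity, then (8) counts the isomorphisms $H\to H'$. Thus the same recursion removes duplicates and finds every $\operatorname{aut}(H)$, in total time $e^{O(K)}$.

Finally, $\tilde f$ is obtained by evaluating (8) for every $H\in\mathcal T$, with $M=X$ for the first $t$ colorings and $M=Y$ for the last $t$. We have $|\mathcal T|\le4^K$ and $t\le\lceil e^k\rceil$, so the total time is $n^2e^{O(K)}$. This is $n^{2+o(1)}$, because (3) gives $K=o(\log n)$. $\qquad\blacksquare$

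## References

1. C. Mao, Y. Wu, J. Xu and S. H. Yu, *Testing network correlation efficiently via counting trees*, Ann. Statist. 52 (2024), 2483–2505. arXiv:2110.11816.
2. R. Otter, *The number of trees*, Ann. of Math. 49 (1948), 583–599.
3. C. Mao, Y. Wu, J. Xu and S. H. Yu, *Random graph matching at Otter's threshold via counting chandeliers*, arXiv:2209.12313.
4. G. Chen, J. Ding, S. Gong and Z. Li, *A computational transition for detecting correlated stochastic block models by low-degree polynomials*, arXiv:2409.00966.
5. D. Huang and P. Yang, *Testing correlation in graphs by counting bounded degree motifs*, arXiv:2510.25289.
6. S. Dan, *Two-sample testing for random graphs without vertex correspondence*, arXiv:2610.07503.
7. S. Janson, *Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs*, Ann. Probab. 16 (1988), 305–312.
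8. N. Alon, R. Yuster and U. Zwick, *Color-coding*, J. ACM 42 (1995), 844–856.
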